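\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Div}{div}

\title{Sharp Ellipticity Thresholds for Parabolic Systems\\
with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuity of weak solutions to parabolic systems
$u_t=\Div(A\,Du)$ in $n$ space dimensions, where $A$ is measurable in
space and time and $\|A-I\|\le k<1$. For elliptic systems, the sharp
condition for continuity is Koshelev's inequality
$k^{-2}>n-2+1/(n-1)$. We show that this condition does not prevent
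parabolic blow-up in any dimension $n\ge3$, whereas Koshelev's
condition for dimension $n+2$ always gives H\"older continuity.
For $n\ge100$ we determine the exact threshold, both for continuity and
for each H\"older exponent, including the endpoint cases. It is the
unique value of $k$ at which an explicit first-order ordinary
differential equation has a bounded solution. The continuity threshold
satisfies $k^{-2}=n-2+3/n+O(n^{-2})$. In each dimension $n\ge3$, the
same equation gives the exact threshold for H\"older exponents close to
one. The proof rests on a monotonicity formula whose weight is built
from the extremal self-similar solution.
\end{abstract}

\noindent\textbf{Keywords:} parabolic systems; Koshelev condition;
optimal H\"older exponent; weighted estimates.

\noindent\textbf{2020 Mathematics Subject Classification:}
35K40, 35B65, 35B44, 35C06.

\tableofcontents

\section{Introduction}

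\subsection{Problem and motivation}

The De Giorgi--Nash theorem fails for systems, but solutions remain
continuous when the coefficients are close enough to the identity.
We ask how close they must be. Consider
\begin{equation}
u_t=\Div\bigl(A(t,x)Du\bigr),\qquad x\in\R^n,\quad u(t,x)\in\R^m,
\label{eq:system}
\end{equation}
where $A$ is a measurable field of linear maps on $\R^{m\times n}$ and,
for some $k\in(0,1)$,
\begin{equation}
|A(t,x)\xi-\xi|\le k|\xi|,\qquad \xi\in\R^{m\times n}.
\label{eq:class}
\end{equation}
A symmetric field with spectrum in $[\lambda,\Lambda]$ takes this form,
with $k=(\Lambda-\lambda)/(\Lambda+\lambda)$, after time is rescaled.

The elliptic problem has a complete answer. Koshelev \cite{Koshelev}
proved that solutions of $\Div(A\,Du)=0$ are H\"older continuous when
\begin{equation}
k^{-2}>1+\frac{(n-2)^2}{n-1}=n-2+\frac1{n-1}.
\label{eq:koshelev}
\end{equation}
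At equality, for $n\ge3$, the map $x/|x|$ solves a system of the type
introduced by De Giorgi \cite{DeGiorgi}.

For parabolic systems, sufficient conditions \cite{Koshelev,Kalita} and
singular examples \cite{SJM,SJ,Mooney2D,Mooney} are known, but they have
not been shown to meet. Mooney lists their comparison as an open
question \cite[Section~5, question~(2)]{Mooney}. Stationary solutions
show that \eqref{eq:koshelev} is necessary. The problem is to decide
whether it is sufficient and, if it is not, to find the condition that
replaces it.

\subsection{Optimal regularity thresholds}

For $n\ge3$ and $-1/2<\alpha<1$, put
\begin{equation}
e_n(\alpha)=\frac{(1-\alpha)(n-1+\alpha)}
 {\sqrt{\bigl(n-1+\alpha^2\bigr)\bigl(n-1+(n-2+\alpha)^2\bigr)}}.
\label{eq:elliptic-number}
\end{equation}
Koshelev's condition is $k<e_n(0)$. We define a smaller number
$k_n(\alpha)$ by a scalar shooting problem
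(Proposition~\ref{prop:profile}). At $k=k_n(\alpha)$ there is a
self-similar solution that is smooth for $t<0$ and equals
$|x|^{\alpha-1}x$ at $t=0$ (Proposition~\ref{prop:example}). Hence
\eqref{eq:koshelev} is insufficient in every dimension $n\ge3$.

For $n\ge100$ these solutions are extremal.
Theorem~\ref{thm:exact} states that
\begin{equation*}
\begin{aligned}
\text{all solutions are continuous}
 &\quad\Longleftrightarrow\quad k<k_n(0),\\
\text{all solutions are $\alpha$-H\"older continuous}
 &\quad\Longleftrightarrow\quad k\le k_n(\alpha),\qquad 0<\alpha<1.
\end{aligned}
\end{equation*}
Moreover, $k_n(0)^{-2}=n-2+3/n+O(n^{-2})$
(Proposition~\ref{prop:expansion}).

For $3\le n<100$ we prove the second equivalence only for $\alpha$ near
one, and we do not identify the continuity threshold. In every
dimension, however, $k\le e_{n+2}(\alpha)$ implies $\alpha$-H\"older
continuity (Theorem~\ref{thm:all}). The critical value of $k^{-2}$ for
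continuity therefore lies in
\begin{equation*}
\Bigl(n-2+\frac1{n-1},\ n+\frac1{n+1}\Bigr]\qquad\text{for all }n\ge3.
\end{equation*}
For example, symmetric systems have continuous solutions if
$\Lambda/\lambda\le4.79$ when $n=2$, and if $\Lambda/\lambda\le3.49$
when $n=3$.

Both regularity results come from a weighted energy that decreases in
logarithmic time. A Gaussian weight wider than the heat kernel gives
$e_{n+2}(\alpha)$. To reach $k_n(\alpha)$, we construct the weight from
the singular solution and an adjoint profile. The energy inequality is
then an identity on the span of the components of that solution. On a
complementary space it follows from the spectral gap between Hermite
degrees one and two.

\subsection{Related literature}

Koshelev's book \cite{Koshelev} treats elliptic and parabolic systems by
weighted estimates for the constant-coefficient operator; see also
\cite{KalitaElliptic} for sharp elliptic exponents. Kalita's parabolic
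theorem \cite{Kalita} concerns nonlinear systems that are differentiable
in $x$. Beck and Flandoli \cite{BeckFlandoli} study its stochastic
counterpart and discuss the gap between this theory and the examples.

Star\'a, John and Mal\'y \cite{SJM} and Star\'a and John \cite{SJ}
constructed solutions that become singular in dimensions $n\ge3$.
Mooney \cite{Mooney2D} did so for $n=2$, where \eqref{eq:koshelev} is no
restriction. In \cite{Mooney} he showed that, without a bound on the
ellipticity ratio, parabolic singularities mirror elliptic ones in
dimension $n+2$. Our examples use the equivariant self-similar form
found in this literature, with the ellipticity ratio minimized.

Gaussian energies in similarity variables go back to Giga and Kohn
\cite{GigaKohn}. Long and Zhao \cite{LongZhao} compute optimal $L^2$
Hessian constants in logarithmic time by Hermite expansion, allowing the
covariance of the weight to differ from that of the equation.
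Subsection~\ref{subsec:gaussian} applies this device to the divergence
form. Our criterion \eqref{eq:dissipation} is a dissipation inequality
for a quadratic storage function in the sense of Willems \cite{Willems}.

Section~\ref{sec:results} states the results, and
Section~\ref{sec:profiles} constructs the singular solutions.
Section~\ref{sec:monotonicity} proves the regularity criterion and the
bound valid in all dimensions. Section~\ref{sec:extremal} proves
sharpness. Remaining questions are in Section~\ref{sec:open}, and the
appendix contains the expansion of $k_n(0)$.

\section{The profile equation and optimal constants}
\label{sec:results}

Matrices carry the Frobenius norm, and $\Div$ acts on their rows.
A \emph{solution of class $k$} on an open subset of $\R\times\R^n$ is a
distributional solution of \eqref{eq:system} with
$u,Du\in L^2_{\mathrm{loc}}$, for some $m$ and some $A$ satisfying
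\eqref{eq:class}. The space $C^\alpha$ refers to the distance
$|x-x'|+|t-t'|^{1/2}$. For the similarity variable $y$ we write
\begin{equation*}
r=|y|,\qquad \rho=r^2,\qquad \hat y=y/r,\qquad
\dot f=r\,\partial_rf=2\rho\,\partial_\rho f.
\end{equation*}

\subsection{The profile equation}

Fix $n\ge3$, $-1/2<\alpha<1$ and $0<k<1$. For $\rho\ge0$ and $z\in\R$, set
\begin{equation}
\begin{gathered}
\kappa=1-k^2,\qquad X=\sqrt{\kappa(n-1)+z^2},\qquad
Y=\sqrt{\kappa(n-1)+(\rho-z)^2},\\
H(\rho,z)=n-1-(n-2)z-\alpha\rho+\frac{(\rho-z)z-kXY}{\kappa}.
\end{gathered}
\label{eq:H}
\end{equation}
The \emph{profile equation} is
\begin{equation}
\dot z=H(\rho,z)\quad\text{for }\rho>0,\qquad z(0)=1-k,
\label{eq:profile}
\end{equation}
where $z$ is required to be continuous at $\rho=0$.

\begin{proposition}\label{prop:profile}
There is exactly one $k=k_n(\alpha)\in(0,1)$ for which
\eqref{eq:profile} has a bounded solution on $[0,\infty)$. This solution
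is real analytic, satisfies $\dot z>0$ for $\rho>0$, and tends to
\begin{equation*}
z_\infty=\alpha+k\sqrt{n-1+\alpha^2}.
\end{equation*}
The function $k_n$ is continuous, and $k_n(\alpha)<e_n(\alpha)<1$.
\end{proposition}

\begin{proposition}\label{prop:example}
Let $k=k_n(\alpha)$ and $m=n$. There is a solution
$u\in C(\R;L^2_{\mathrm{loc}}(\R^n))$ of class $k$ on $\R\times\R^n$,
with symmetric $A$, such that $u$ and $A$ are smooth for $t<0$ and
\begin{equation*}
u(0,x)=|x|^{\alpha-1}x.
\end{equation*}
If $\alpha=0$, then $u$ is bounded.
\end{proposition}

Both propositions are proved in Section~\ref{sec:profiles}.

\subsection{The threshold theorems}

\begin{theorem}[Exact thresholds]\label{thm:exact}
\leavevmode
\begin{enumerate}
\item Let $n\ge100$ and $0<\alpha<1$. All solutions of class $k$ are
locally $C^\alpha$ if and only if $k\le k_n(\alpha)$.
\item Let $n\ge100$. All solutions of class $k$ are continuous if and
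only if $k<k_n(0)$, and they are then locally H\"older continuous.
There is a bounded discontinuous solution for $k=k_n(0)$, and a solution
that is not locally bounded for each $k>k_n(0)$.
\item For each $n\ge3$ there is $\alpha_n<1$ such that the equivalence
in part~\textup{(1)} holds for $\alpha_n<\alpha<1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bounds in all dimensions]\label{thm:all}
\leavevmode
\begin{enumerate}
\item Let $n\ge1$ and $0<\alpha<1$. If $k\le e_{n+2}(\alpha)$, all
solutions of class $k$ are locally $C^\alpha$. In particular, solutions
are locally H\"older continuous if $k^{-2}>n+1/(n+1)$.
\item For each $n\ge3$ there are a number $k$ satisfying
\eqref{eq:koshelev} and a solution of class $k$ that is not locally bounded.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:expansion}
As $n\to\infty$, $k_n(0)^{-2}=n-2+3/n+O(n^{-2})$.
\end{proposition}

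The regularity statements cover nonlinear systems as well. If
$u_t=\Div P$ with $|P-Du|\le k|Du|$, then $u$ has class $k$: take
$A=I+(P-Du)\otimes Du/|Du|^2$ where $Du\ne0$, and $A=I$ elsewhere.

\section{Critical profiles and singular solutions}
\label{sec:profiles}

\subsection{The shooting problem}

The function $H$ is the minimum of
\begin{equation}
s(\rho-z)+(n-1)(1-\theta)-(n-2)z-\alpha\rho
\label{eq:objective}
\end{equation}
over all pairs $(s,\theta)\in\R^2$ with
\begin{equation}
(z-s)^2+(n-1)\theta^2\le k^2(s^2+n-1).
\label{eq:constraint}
\end{equation}
Indeed, \eqref{eq:constraint} is equivalent to
$(\kappa s-z)^2+\kappa(n-1)\theta^2\le k^2X^2$. By Cauchy--Schwarz, the
minimum equals \eqref{eq:H} and is attained at
\begin{equation}
\theta=\frac{kX}{Y},\qquad \kappa s=z-\theta(\rho-z),
\label{eq:minimizer}
\end{equation}
where \eqref{eq:constraint} is an equality. From now on $s$ and $\theta$
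denote these values.

It follows that $H$ is nonincreasing in $k$. Differentiation gives
\begin{equation}
\partial_\rho H=s-\alpha,\qquad
\partial_\rho^2H=-\frac{k(n-1)X}{Y^3}<0,\qquad
\lim_{\rho\to\infty}\partial_\rho H=\frac{z-kX}{\kappa}-\alpha.
\label{eq:H-derivatives}
\end{equation}
The limit is locally uniform in $z$, strictly increasing in $z$, and
zero at $z=z_\infty$. Finally,
\begin{equation}
H(0,z)=(1-k-z)\Bigl(n-1+\frac z{1-k}\Bigr),
\label{eq:H-origin}
\end{equation}
and $(s,\theta)=(1,k)$ at $(\rho,z)=(0,1-k)$.

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Put $w=z-1+k$ and $R(\rho,w)=H(\rho,1-k+w)+nw$. Then \eqref{eq:profile}
is equivalent to
\begin{equation*}
w(\rho)=\frac12\int_0^1t^{n/2-1}R\bigl(t\rho,w(t\rho)\bigr)\,\mathrm dt.
\end{equation*}
By \eqref{eq:H-origin}, $R$ and $\partial_wR$ vanish at the origin. The
right side is therefore a contraction on small continuous functions on
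a short interval, and on small holomorphic functions on a small disc,
locally uniformly in $(k,\alpha)$. Thus \eqref{eq:profile} has a unique
maximal solution. It is analytic, depends continuously on $(k,\alpha)$,
and has $\partial_\rho z(0)=(1-\alpha)/(n+2)>0$.

\paragraph*{The alternatives.}
Let $\mathcal U$ be the set of $k$ for which $z>z_\infty$ somewhere, and
$\mathcal D$ the set for which $\dot z<0$ somewhere. Both conditions are
open in $(k,\alpha)$.

Suppose that $\dot z$ has a first positive zero $\rho_1$, and put
$z_1=z(\rho_1)$. Then $H(\rho_1,z_1)=0$ and
$\partial_\rho H(\rho_1,z_1)\le0$. By \eqref{eq:H-derivatives},
$z_1<z_\infty$ and $H(\rho,z_1)<0$ for $\rho>\rho_1$. Hence $z\le z_1$
everywhere, and $z$ is not constant beyond $\rho_1$. This shows that
$k\in\mathcal D\setminus\mathcal U$. In particular, $\mathcal U$ and
$\mathcal D$ are disjoint, and $\dot z>0$ for $\rho>0$ if
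$k\notin\mathcal D$.

By \eqref{eq:H-derivatives}, a bounded global solution cannot stay at a
positive distance from $z_\infty$ for all large $\rho$. So there is no
such solution for $k\in\mathcal U\cup\mathcal D$. For every other $k$,
the solution increases and is bounded by $z_\infty$. It is then global
and tends to $z_\infty$.

At most one $k$ has this property. If $k<k'$ both had it, comparison
would give $z_{k'}\le z_k$, whereas $z_\infty$ is strictly increasing in $k$.

\paragraph*{The elliptic barrier.}
Small $k$ belong to $\mathcal U$, because then $1-k>z_\infty$. Now take
$k=e_n(\alpha)$ and set
\begin{equation}
\nu=n-2+\alpha,\qquad
\theta_e=\frac{n-1-\alpha\nu}{n-1+\nu^2},\qquad
z_e=\alpha+\nu\theta_e=\frac{(n-1)(\alpha+\nu)}{n-1+\nu^2}.
\label{eq:barrier}
\end{equation}
Here $\alpha+\nu>0$ and $n-1-\alpha\nu=(1-\alpha)(n-1+\alpha)>0$. The identity
\begin{equation*}
(n-1+\alpha^2)(n-1+\nu^2)=(n-1-\alpha\nu)^2+(n-1)(\alpha+\nu)^2
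\end{equation*}
gives $e_n(\alpha)<1$. Also
$0<z_e<\alpha+\theta_e\sqrt{n-1+\nu^2}=z_\infty$.

At $z=z_e$, the pair $(\alpha,\theta_e)$ gives equality in
\eqref{eq:constraint} and makes \eqref{eq:objective} vanish. Thus
$H(\rho,z_e)\le0$ for all $\rho$. Equation~\eqref{eq:H-origin} gives
$z_e\ge1-k$, and equality is excluded because
$\partial_\rho H(0,1-k)>0$. By comparison, $z\le z_e<z_\infty$, so
$e_n(\alpha)\in\mathcal D$.

Connectedness now gives a value $k_n(\alpha)\in(0,e_n(\alpha))$ outside
$\mathcal U\cup\mathcal D$. Since it is unique,
$\mathcal U=(0,k_n(\alpha))$ and $\mathcal D=(k_n(\alpha),1)$. Openness
in $(k,\alpha)$ proves continuity of $k_n$.
\end{proof}

\subsection{The self-similar solution and its weight}

Let $k=k_n(\alpha)$, and evaluate $s,\theta,X,Y$ along the bounded
solution $z$. Then $s$ and $\theta$ are bounded. Define radial functions
$f,\phi$ by
\begin{equation*}
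\dot f=sf,\qquad \dot\phi=\frac{s-z}{\theta}\,\phi,\qquad
\lim_{r\to0}\frac fr=\lim_{r\to0}\frac\phi r=1.
\end{equation*}
Both coefficients are analytic in $\rho$ and equal one at $\rho=0$.
Hence $f/r$ and $\phi/r$ are smooth positive functions of $\rho$, and
\begin{equation}
U^*=f\hat y,\qquad \Phi=\phi\hat y,\qquad
W=\frac{\phi}{\theta f},\qquad F^*=-\frac{D\Phi}{W}
\label{eq:extremal}
\end{equation}
are smooth on $\R^n$. Note that $W>0$ and $\Phi=W\theta U^*$.

\begin{lemma}\label{lem:primal-dual}
We have $|F^*|=k|DU^*|$ and
\begin{align}
\Div(DU^*+F^*)&=y\cdot DU^*-\alpha U^*,\label{eq:primal}\\
\Div(D\Phi+\Phi\otimes y-k^2WDU^*)&=-\alpha\Phi.\label{eq:dual}
\end{align}
\end{lemma}

\begin{proof}
For radial $p,q$, write
$[p,q]=r^{-1}\{p\,\hat y\otimes\hat y+q(I-\hat y\otimes\hat y)\}$. Then
\begin{equation*}
D(p\hat y)=[\dot p,p],\qquad
\Div[p,q]=\rho^{-1}\{\dot p+(n-2)p-(n-1)q\}\hat y.
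\end{equation*}
Thus $DU^*=[sf,f]$ and $F^*=[(z-s)f,-\theta f]$. Equality in
\eqref{eq:constraint} gives $|F^*|=k|DU^*|$. Since $\dot z$ equals
\eqref{eq:objective}, the divergence of $[zf,(1-\theta)f]$ is
$(s-\alpha)U^*$. This is \eqref{eq:primal}.

By \eqref{eq:minimizer}, $\rho-z=(z-\kappa s)/\theta$, so the field in
\eqref{eq:dual} is $[z\phi,(1-k^2/\theta)\phi]$. Its divergence is
$\rho^{-1}\Phi$ times
\begin{equation*}
\dot z+\frac{z(s-z)}\theta+(n-2)z-(n-1)\Bigl(1-\frac{k^2}\theta\Bigr)
=-\alpha\rho+\frac{k^2(s^2+n-1)-(z-s)^2-(n-1)\theta^2}{\theta}.
\end{equation*}
The last fraction vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
The unit matrices $\xi=DU^*/|DU^*|$ and $\xi'=F^*/|F^*|$ are smooth.
They never coincide, because their tangential parts have opposite
signs. Set
\begin{equation*}
A^*=(1+k)I-2k\,\frac{(\xi-\xi')\otimes(\xi-\xi')}{|\xi-\xi'|^2}.
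\end{equation*}
Then $(A^*-I)/k$ is the orthogonal reflection taking $\xi$ to $\xi'$.
So $A^*$ is symmetric, satisfies \eqref{eq:class}, and
$A^*DU^*=DU^*+F^*$. For $t<0$, put $\ell=\sqrt{-2t}$ and
\begin{equation*}
u(t,x)=\ell^\alpha U^*(x/\ell),\qquad A(t,x)=A^*(x/\ell).
\end{equation*}
Equation~\eqref{eq:primal} becomes \eqref{eq:system}.

With $\nu$ as in \eqref{eq:barrier}, the profile equation reads
\begin{equation*}
(s-\alpha)(\rho-z)=\dot z+\nu z-(n-1)(1-\theta).
\end{equation*}
Since $z$ is bounded and increasing,
$\int_1^\infty|s-\alpha|\,\mathrm dr/r<\infty$. Hence $r^{-\alpha}f$
has a finite positive limit, by which we divide $u$. Then
\begin{equation*}
|u|\le C(|x|+\ell)^\alpha,\qquad |Du|\le C(|x|+\ell)^{\alpha-1},
\end{equation*}
and $u(t)\to|x|^{\alpha-1}x$ in $L^2_{\mathrm{loc}}$ as $t\uparrow0$.
The function $|x|^{2\alpha-2}$ is locally integrable because $n\ge3$ and
$\alpha>-1/2$. Continue $u$ to $t>0$ by the heat semigroup, with $A=I$.
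The traces at $t=0$ agree, so the result is a solution of class $k$. It
is bounded when $\alpha=0$.
\end{proof}

\section{Weighted monotonicity and H\"older estimates}
\label{sec:monotonicity}

\subsection{A regularity criterion}

In this section $n\ge1$ and $0<\alpha,k<1$. Call a smooth positive
radial function $W$ \emph{admissible} if, for some $c,C>0$,
\begin{equation*}
|D\log W|\le C(1+r),\qquad y\cdot D\log W\le C-c\rho.
\end{equation*}
Such a weight has Gaussian decay. We write $\langle\cdot,\cdot\rangle$
and $\|\cdot\|$ for the inner product and norm of $L^2(W)$, and $H^1(W)$
for the space with $V,DV\in L^2(W)$. Test functions are dense in
$H^1(W)$. Integrating $\Div(yV^2W)$ gives
\begin{equation}
\|rV\|\le C\|V\|_{H^1(W)}.
\label{eq:moment}
\end{equation}
Consequently the operator and the bilinear form
\begin{equation*}
D_WV=W^{-1}D(WV),\qquad
\mathfrak a(U,V)=\langle DU,D_WV\rangle+\langle y\cdot DU-\alpha U,V\rangle
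\end{equation*}
are bounded on $H^1(W)$.

\begin{proposition}\label{prop:criterion}
Let $W$ be admissible. Let $\Theta$ be a bounded self-adjoint operator
on $L^2(W)$ that is also bounded on $H^1(W)$. Suppose that, for some
$c>0$ and all scalar $U\in H^1(W)$,
\begin{align}
\langle\Theta U,U\rangle&\ge c\inf_{a\in\R}\|U-a\|^2,
\label{eq:coercive}\\
2\mathfrak a(U,\Theta U)&\ge\|D_W\Theta U\|^2+k^2\|DU\|^2.
\label{eq:dissipation}
\end{align}
Then all solutions of class $k$ are locally $C^\alpha$.
\end{proposition}

\begin{proof}
By translation and scaling, assume that $u$ is a solution with
$L^2$ norm at most one on $(-25,0)\times B_5$. The local energy estimate
gives $u\in C([-16,0];L^2(B_4))$ and
\begin{equation}
\sup_{-16<t<0}\|u(t)\|_{L^2(B_4)}^2
+\int_{-16}^0\|u(t)\|_{H^1(B_4)}^2\,\mathrm dt\le C.
\label{eq:energy}
\end{equation}

\paragraph*{Oscillation in space.}
Fix $x_0\in B_2$, $t_1\in(-4,0)$ and $0<R<1$, and put $t_0=t_1+R^2/2$.
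Take a fixed cutoff $\chi\in C_c^\infty(B_2(x_0))$ equal to one on
$B_1(x_0)$. For $t_0-1/2\le t\le t_1$, set
\begin{equation*}
\ell=\sqrt{2(t_0-t)}=\mathrm e^{-\tau},\qquad
U(\tau,y)=\ell^{-\alpha}(\chi u)(t,x_0+\ell y).
\end{equation*}
Then $\mathrm dt=\ell^2\,\mathrm d\tau$ and
\begin{equation*}
U_\tau+y\cdot DU-\alpha U=\Div(DU+F+g_1)+g_0,\qquad F=(A-I)DU,
\end{equation*}
where $g_1=-\ell^{1-\alpha}A(u\otimes D\chi)$ and
$g_0=-\ell^{2-\alpha}(A\,Du)D\chi$ vanish for $r<1/\ell$.

Apply $\Theta$ to each component and put
$E(\tau)=\langle\Theta U,U\rangle$. We have $U\in L^2(H^1(W))$ and
$U_\tau\in L^2(H^1(W)')$. Mollification in $\tau$ shows that $E$ is
absolutely continuous, with
\begin{equation*}
E'=-2\mathfrak a(U,\Theta U)-2\langle F+g_1,D_W\Theta U\rangle
   +2\langle g_0,\Theta U\rangle.
\end{equation*}
Sum \eqref{eq:dissipation} over the components and use
$\|F\|\le k\|DU\|$. This gives
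\begin{equation*}
E'\le-\|D_W\Theta U+F\|^2+C(\|g_0\|+\|g_1\|)\|U\|_{H^1(W)}
  \le C\ell^2\|u(t)\|_{H^1(B_4)}^2.
\end{equation*}
In the last step, the bound $W\le C\mathrm e^{-c/\ell^2}$ on
$\{r\ge1/\ell\}$ absorbs all negative powers of $\ell$. By
\eqref{eq:energy}, $E(0)\le C$ and hence $E(\log(1/R))\le C$.
Now \eqref{eq:coercive}, restricted to $r<1$, yields
\begin{equation}
\inf_{a\in\R^m}\int_{B_R(x_0)}|u(t_1,x)-a|^2\,\mathrm dx\le CR^{n+2\alpha}.
\label{eq:slice}
\end{equation}

\paragraph*{Oscillation in time.}
We use weighted means, as in \cite{GiaquintaStruwe}. Let $\zeta$ be a
standard cutoff for $B_R(x_0)$ and put
$\bar u(t)=\int\zeta^2u(t)/\int\zeta^2$. Let $J\subset(-4,0)$ be an
interval of length $R^2$. Test \eqref{eq:system} with
$\zeta^2(u-\bar u(t))$. The term containing $\bar u'$ vanishes, and
\eqref{eq:slice} gives $\int_J\int\zeta^2|Du|^2\le CR^{n+2\alpha}$.
Testing with $\zeta^2$ then gives
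\begin{equation*}
\int_J|\bar u'|\le CR^{-n-1}\int_J\int\zeta|Du|\le CR^\alpha.
\end{equation*}
Thus the mean square oscillation of $u$ on $J\times B_R(x_0)$ is at most
$CR^{2\alpha}$. Campanato's criterion gives
$u\in C^\alpha((-1,0)\times B_1)$.
\end{proof}

In both applications, $\Theta$ is a constant $\sigma>0$ on a subspace of
finite codimension. There \eqref{eq:dissipation} is the nonnegativity of
\begin{equation}
\mathcal Q(V)=2\sigma\,\mathfrak a(V,V)-\sigma^2\|D_WV\|^2-k^2\|DV\|^2.
\label{eq:Q}
\end{equation}

\subsection{Gaussian weights}
\label{subsec:gaussian}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
For part~(2), choose $k_n(0)<k<e_n(0)$. By continuity, $k_n(\alpha)<k$
for some $\alpha<0$, and Proposition~\ref{prop:example} gives the solution.

For part~(1), it suffices to take $k=e_{n+2}(\alpha)$. Put
\begin{equation*}
S_0=n+1+\alpha^2,\qquad S_1=n+1-\alpha(n+\alpha),\qquad
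S_2=n+1+(n+\alpha)^2,
\end{equation*}
so that $k^2=S_1^2/(S_0S_2)$. Set $\sigma=S_1/S_2$ and
$p=2\sigma-\sigma^2-k^2$. From $S_2-S_0=n(n+2\alpha)$ and
$S_0-S_1=\alpha(n+2\alpha)$ we obtain
\begin{equation}
\frac{pS_0}{n+2\alpha}=n\sigma^2+2\alpha\sigma.
\label{eq:parameters}
\end{equation}
In particular, $p>0$. Define
\begin{equation*}
\omega=\frac{n+2}{n+2\alpha},\qquad \eta=\frac{p(\omega^2-1)}4,\qquad
\beta=\frac\sigma{\sigma+\eta},\qquad W=\mathrm e^{-\beta\rho/2}.
\end{equation*}
Let $\Theta$ be $\sigma$ times the orthogonal projection onto functions
of mean zero. Then \eqref{eq:coercive} holds. Since
$\mathfrak a(1,V)=-\alpha\langle1,V\rangle$, it remains to prove
$\mathcal Q(V)\ge0$ when $\langle V,1\rangle=0$.

Integration by parts gives
$2\langle y\cdot DV,V\rangle=\beta\|rV\|^2-n\|V\|^2$ and
$\|D_WV\|^2=\|DV\|^2+\beta n\|V\|^2$. With
$\psi(y)=V(y/\sqrt\beta)\,\mathrm e^{-\rho/4}$, it follows that
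\begin{equation*}
\beta^{n/2-1}\mathcal Q(V)
=p\int\Bigl(|D\psi|^2+\frac{\omega^2\rho}4\psi^2\Bigr)\mathrm dy
-\Bigl\{\frac{pn}2+(n+2\alpha)\eta+n\sigma^2+2\alpha\sigma\Bigr\}
 \int\psi^2\,\mathrm dy.
\end{equation*}
By \eqref{eq:parameters}, the expression in braces equals
$p\omega(1+n/2)$. The oscillator $-\Delta+\omega^2\rho/4$ has
eigenvalues $\omega(j+n/2)$, $j\ge0$. If $\psi_j$ are the corresponding
components of $\psi$, the right side is
\begin{equation*}
p\omega\sum_{j\ge0}(j-1)\|\psi_j\|_{L^2}^2.
\end{equation*}

The mean-zero condition says that $\psi$ is orthogonal to
$\mathrm e^{-\rho/4}$, which has no component with $j=1$. The squared
cosine of the angle between $\mathrm e^{-\rho/4}$ and the ground state
$\mathrm e^{-\omega\rho/4}$ is
\begin{equation*}
\Bigl(1-\frac{(\omega-1)^2}{(\omega+1)^2}\Bigr)^{n/2}
\ge\Bigl(1-\frac1{(n+1)^2}\Bigr)^{n}\ge\frac34.
\end{equation*}
Cauchy--Schwarz therefore gives
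$\|\psi_0\|_{L^2}^2\le\frac13\sum_{j\ge2}\|\psi_j\|_{L^2}^2$, so
$\mathcal Q(V)\ge0$. Proposition~\ref{prop:criterion} applies. The last
assertion of part~(1) follows because
$e_{n+2}(\alpha)^{-2}\to n+1/(n+1)$ as $\alpha\downarrow0$.
\end{proof}

\section{The extremal weight and exact thresholds}
\label{sec:extremal}

In this section $n\ge3$, $0<\alpha<1$, $k=k_n(\alpha)$, and $W$ is the
weight \eqref{eq:extremal}. Its admissibility is assumed in
Lemmas~\ref{lem:reduction} and~\ref{lem:gap} and is verified in
Subsection~\ref{subsec:verification}.

\subsection{Reduction to a complementary space}

Let $\mathcal Z$ be the span of the components $U_1^*,\dots,U_n^*$.
These functions, their products with $\theta$ and $\sqrt\theta$, and the
gradients of all of them grow at most polynomially. They therefore lie
in $H^1(W)$ when $W$ is admissible. For $\sigma>0$, put
\begin{equation*}
\mathcal X=\bigl\{V\in L^2(W):\ \langle V,1\rangle=0,\ \
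 \langle V,(\sigma-\theta)Z\rangle=0\text{ for all }Z\in\mathcal Z\bigr\}.
\end{equation*}

\begin{lemma}\label{lem:reduction}
Suppose that $W$ is admissible, that
\begin{equation}
\|\theta U_1^*\|^2\le\vartheta\sigma\langle\theta U_1^*,U_1^*\rangle
\quad\text{for some }\vartheta<1,
\label{eq:theta-small}
\end{equation}
and that $\mathcal Q\ge0$ on $\mathcal X\cap H^1(W)$. Then all solutions
of class $k$ are locally $C^\alpha$.
\end{lemma}

\begin{proof}
By rotation invariance, \eqref{eq:theta-small} holds for every
$Z\in\mathcal Z$. Cauchy--Schwarz gives
\begin{equation}
\|\theta Z\|\le\vartheta\sigma\|Z\|.
\label{eq:theta-norm}
\end{equation}
So $\langle(\sigma-\theta)Z,Z\rangle$ is positive definite on
$\mathcal Z$. As the elements of $\mathcal Z$ are odd, every
$U\in L^2(W)$ has a unique decomposition $U=a+Z+V$ with $a\in\R$,
$Z\in\mathcal Z$ and $V\in\mathcal X$. Define
\begin{equation*}
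\Theta U=\theta Z+\sigma V.
\end{equation*}
This operator differs from $\sigma\,\mathrm{Id}$ by a bounded operator
of finite rank with values in $H^1(W)$. For a second function
$U'=a'+Z'+V'$, the definition of $\mathcal X$ gives
\begin{equation*}
\langle\Theta U,U'\rangle=\langle\theta Z,Z'\rangle
+\langle\theta Z,V'\rangle+\langle V,\theta Z'\rangle
+\sigma\langle V,V'\rangle.
\end{equation*}
Thus $\Theta$ is self-adjoint, and
\begin{equation*}
\langle\Theta U,U\rangle\ge\sigma\|V+\theta Z/\sigma\|^2
+(1-\vartheta)\langle\theta Z,Z\rangle.
\end{equation*}
Since $\mathcal Z$ has finite dimension, \eqref{eq:coercive} follows.

Test \eqref{eq:primal} with $W\psi$ and \eqref{eq:dual} with $\psi$.
By density, for all $\psi\in H^1(W)$ and $Z\in\mathcal Z$,
\begin{equation*}
\mathfrak a(Z,\psi)=\langle D_W(\theta Z),D_W\psi\rangle,\qquad
\mathfrak a(\psi,\theta Z)=k^2\langle D\psi,DZ\rangle.
\end{equation*}
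Use the first identity with $\psi=\theta Z$ and $\psi=V$, and the second
with $\psi=Z$ and $\psi=V$. Together with $\mathfrak a(1,\Theta U)=0$,
they cancel all terms containing $a$ or $Z$ in \eqref{eq:dissipation}:
\begin{equation*}
2\mathfrak a(U,\Theta U)-\|D_W\Theta U\|^2-k^2\|DU\|^2=\mathcal Q(V)\ge0.
\end{equation*}
Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\subsection{Comparison with the Gaussian weight}

Let $\gamma=\mathrm e^{-\rho/2}$, and write $\|\cdot\|_\gamma$ for the
norm of $L^2(\R^d,\gamma\,\mathrm dy)$, where $d$ will be $n$ or $n+2$.
Put $N(v)=\|Dv\|_\gamma^2/\|v\|_\gamma^2$. This is the mean Hermite
degree of $v$. If $\|v\|_\gamma=1$ and $N=N(v)$, then
\begin{equation}
\|yv-Dv\|_\gamma^2=N+d,\qquad
\|rv\|_\gamma\le\sqrt N+\sqrt{N+d},\qquad
\|v/r\|_\gamma\le\frac{\sqrt N+\sqrt{N+d-2}}{d-2}.
\label{eq:gauss}
\end{equation}
The identity follows by integration by parts and implies the second
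bound. For the third, integrate $\Div(v^2\gamma\,y/\rho)$ to get
$(d-2)\|v/r\|_\gamma^2\le1+2\sqrt N\|v/r\|_\gamma$.

Write
\begin{equation*}
W=h^2\gamma,\qquad b=D\log h,\qquad g=hf/r,
\end{equation*}
so that $hU_1^*=gy_1$. We regard $h$ as a function on $\R^n$, and $g$
and $\sqrt\theta g$ as radial functions on $\R^{n+2}$. Up to a constant
factor, multiplication by $y_1$ is an isometry from radial functions in
$L^2(\R^{n+2},\gamma)$ into $L^2(\R^n,\gamma)$.

For admissible $W$, the isometry $V\mapsto v=hV$ maps $H^1(W)$ onto
$H^1(\gamma)$ by \eqref{eq:moment}. Since
$\mathfrak a(V,V)=\int DV\cdot D(h^2V)\,\gamma\,\mathrm dy$, formula
\eqref{eq:Q} becomes
\begin{equation*}
\mathcal Q(V)=2\sigma\bigl(\|Dv\|_\gamma^2-\|bv\|_\gamma^2
-\alpha\|v\|_\gamma^2\bigr)
-\sigma^2\|yv-Dv-bv\|_\gamma^2-k^2\|Dv-bv\|_\gamma^2.
\end{equation*}
For $\|V\|=1$, $N=N(v)$ and $M=\|bv\|_\gamma$, this gives
\begin{equation}
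\mathcal Q(V)\ge2\sigma(N-M^2-\alpha)-\sigma^2(\sqrt{N+n}+M)^2
-k^2(\sqrt N+M)^2.
\label{eq:Q-lower}
\end{equation}
We need a lower bound for $N$ on $\mathcal X$ and an upper bound for $b$.

\begin{lemma}\label{lem:gap}
Suppose that $W$ is admissible, \eqref{eq:theta-small} holds,
$N(g)\le2$, and
\begin{equation*}
\varphi:=\arcsin\sqrt{N(g)/2}+\arcsin\vartheta\le\pi/2.
\end{equation*}
Then every nonzero $V\in\mathcal X\cap H^1(W)$ satisfies
$N(hV)\ge\min\{2-N(h),\,3-2\sin^2\varphi\}$.
\end{lemma}

\begin{proof}
The even and odd parts of $V$ belong to $\mathcal X$, so we may treat
them separately. Let $v=hV$ have norm one. An even function $w$ has no
component of Hermite degree one, so the squared sine of its angle with
the constants is at most $N(w)/2$.

If $v$ is even, its orthogonality to $h$ shows that its constant
component has squared norm at most $N(h)/2$. The rest has degree at
least two, so $N(v)\ge2-N(h)$.

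If $v$ is odd, rotate so that its linear component is a multiple of
$y_1$. The angle between $y_1$ and $gy_1$ is at most
$\arcsin\sqrt{N(g)/2}$. By \eqref{eq:theta-norm}, the angle between
$gy_1$ and $(\sigma-\theta)gy_1$ is at most $\arcsin\vartheta$. Since
$v$ is orthogonal to the last function, its linear component has norm at
most $\sin\varphi$. The rest has degree at least three, so
$N(v)\ge3-2\sin^2\varphi$.
\end{proof}

To estimate $b$, define $\Gamma=z-s+k^2s/\theta$. Equations
\eqref{eq:minimizer} and \eqref{eq:extremal} give
\begin{equation}
\frac{\dot h}h=\frac12\Bigl(\Gamma-\frac{\dot\theta}\theta\Bigr),\qquad
\frac{\dot g}g=\frac{\dot h}h+s-1,\qquad
r\,\partial_r\log(\sqrt\theta g)=\frac\Gamma2+s-1,
\label{eq:log-derivatives}
\end{equation}
together with
\begin{equation}
\begin{aligned}
\kappa\Gamma&=\theta(\rho-z)+k^2(Y-\rho)+k(z-kX)\frac YX,\\
-\frac{\dot\theta}\theta&=\frac{2(\rho-z)^2}{Y^2}
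 +\frac{(\rho-z)(2z-\dot z)}{Y^2}-\frac{z\dot z}{X^2}.
\end{aligned}
\label{eq:Gamma}
\end{equation}
The definitions of $X,Y,\theta$ and the triangle inequality also give
\begin{equation}
\theta|\rho-z|\le kX,\qquad |Y-\rho|\le X,\qquad
\frac{|\rho-z|}{Y^2}\le\frac1{2\sqrt{\kappa(n-1)}}.
\label{eq:elementary}
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $0\le\alpha<1$ and $\delta=1-\alpha$. Then
\begin{equation*}
\begin{gathered}
k\le\frac{\delta\sqrt n}{n-1},\qquad
1-k\le z<z_\infty\le\alpha+\delta\sqrt{\frac n{n-1}},\\
0\le\dot z\le\delta(1+\sqrt n),\qquad z-kX\le\alpha.
\end{gathered}
\end{equation*}
\end{lemma}

\begin{proof}
With $\nu=n-2+\alpha$, Cauchy--Schwarz gives
$(\nu+1)^2\le(\nu^2+n-1)\,n/(n-1)$. Since $k<e_n(\alpha)$, we obtain
$k\sqrt{n-1+\alpha^2}\le\delta\sqrt{n/(n-1)}$. This proves the bounds
for $k$ and $z$, and shows that $\alpha<z<z_\infty$. The pair
$(\alpha,0)$ therefore satisfies \eqref{eq:constraint}. Inserting it in
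\eqref{eq:objective} gives
$\dot z\le n-1-\nu z\le\delta+k\nu\le\delta(1+\sqrt n)$.
Finally, $z<z_\infty$ and \eqref{eq:H-derivatives} give
$z-kX\le\kappa\alpha$.
\end{proof}

\subsection{Verification of the energy inequality}
\label{subsec:verification}

\begin{proposition}\label{prop:large}
If $n\ge100$, the hypotheses of Lemma~\ref{lem:reduction} hold with
$\sigma=(1+\delta)/n$, where $\delta=1-\alpha$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:bounds} gives
\begin{equation*}
\begin{gathered}
k^2\le1.021\,\delta^2/n,\qquad k\le0.102\,\delta,\qquad
\kappa\ge0.989,\qquad 0.898\le z\le1.006,\\
0\le\dot z\le1.1\sqrt n,\qquad
X\ge\sqrt{\kappa(n-1)}\ge0.989\sqrt n,\qquad kX\le1.02\,\delta.
\end{gathered}
\end{equation*}

\paragraph*{Pointwise bounds.}
We have $-0.122\,\delta\le z-kX\le\alpha$. Since $\alpha\delta\le1/4$,
it follows that $k|z-kX|\le0.253/\sqrt n$. By \eqref{eq:minimizer},
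\eqref{eq:Gamma} and \eqref{eq:elementary},
\begin{equation*}
\begin{aligned}
|\Gamma|&\le(1.02+0.105+0.026+0.256\,\rho/n)/0.989\le1.2+0.3\,\rho/n,\\
|\dot\theta/\theta|&\le2+0.56+0.12\le2.7,\\
|s-1|&\le(|z-\kappa|+kX)/\kappa\le1.15.
\end{aligned}
\end{equation*}
Hence $|\dot h/h|\le1.95+0.15\,\rho/n$, and $W$ is admissible. The other
two quantities in \eqref{eq:log-derivatives} have modulus at most
$3.1+0.15\,\rho/n$. Cauchy--Schwarz applied to $\rho=(\rho-z)+z$ gives
$\rho\le Y\sqrt{1+z^2/(\kappa(n-1))}\le1.006\,Y$, so
\begin{equation}
\rho\theta\le1.03\,\delta.
\label{eq:rho-theta}
\end{equation}

\paragraph*{The spectral gap.}
For $\|v\|_\gamma=1$ on $\R^n$, \eqref{eq:gauss} yields
\begin{equation}
M\le\frac{2.14}n\bigl(\sqrt N+\sqrt{N+n}\bigr)
 \le0.0214\bigl(\sqrt N+\sqrt{N+100}\bigr).
\label{eq:M}
\end{equation}
For $v$ proportional to $h$ we have $M=\sqrt N$, so
$\sqrt{N(h)}\le0.0214\,(2\sqrt{N(h)}+10)$. On $\R^{n+2}$,
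\eqref{eq:gauss} likewise shows that $N(g)$ and $N(\sqrt\theta g)$ satisfy
$\sqrt N\le0.0325\,(2\sqrt N+\sqrt{102})$. Therefore
\begin{equation*}
N(h),\ N(g),\ N(\sqrt\theta g)\le1/8.
\end{equation*}
By \eqref{eq:rho-theta} and the last bound in \eqref{eq:gauss},
\begin{equation*}
\frac{\|\theta U_1^*\|^2}{\langle\theta U_1^*,U_1^*\rangle}
\le1.03\,\delta\,\frac{\|\sqrt\theta g/r\|_\gamma^2}{\|\sqrt\theta g\|_\gamma^2}
\le1.03\,\delta\,\frac{(\sqrt{1/8}+\sqrt{n+1/8})^2}{n^2}
\le\frac{1.11\,\delta}n.
\end{equation*}
Thus \eqref{eq:theta-small} holds with $\vartheta=0.555$. Since
$\arcsin(1/4)+\arcsin(0.555)<\arcsin(3/4)$, Lemma~\ref{lem:gap} gives
$N(hV)\ge15/8$ on $\mathcal X\cap H^1(W)$.

\paragraph*{Positivity.}
For $N\ge15/8$, \eqref{eq:M} gives $M\le0.18\sqrt N$ and
$M\le0.043\sqrt{N+n}$. By \eqref{eq:Q-lower},
\begin{equation*}
n\mathcal Q(V)\ge2(1+\delta)(0.96N-1+\delta)
-1.09(1+\delta)^2(1+N/100)-1.43\,\delta^2N.
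\end{equation*}
The right side is concave in $\delta$. It is at least $1.9N-3.09$ at
$\delta=0$, and at least $2.36N-4.36$ at $\delta=1$. Both numbers are
positive for $N\ge15/8$.
\end{proof}

\begin{proposition}\label{prop:small}
For each $n\ge3$, the hypotheses of Lemma~\ref{lem:reduction} hold for
some $\sigma>0$ and all $\alpha$ sufficiently close to one.
\end{proposition}

\begin{proof}
Fix $\sigma>0$ such that $\sigma(\sqrt{N+n}+1)^2\le N/5$ for all
$N\ge1$. Let $\delta=1-\alpha\to0$; the implied constants depend only on
$n$. By Lemma~\ref{lem:bounds} and \eqref{eq:elementary}, the quantities
$k$, $z-1$, $\dot z$, $\theta$ and $s-1$ are $O(\delta)$, uniformly in
$\rho$. With $q=\rho-1$, equations
\eqref{eq:log-derivatives}--\eqref{eq:Gamma} give
\begin{equation*}
\frac{\dot h}h=\frac{\rho q}{n-1+q^2}+O(\delta)(1+\rho),
\end{equation*}
and the same formula holds for $\dot g/g$. In particular, $W$ is
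admissible for small $\delta$. The identity
\begin{equation*}
(2+q^2)^2-3(1+q)q^2=(q-2)^2(q^2+q+1)
\end{equation*}
shows that $r|q|/(n-1+q^2)\le3^{-1/2}$. Hence \eqref{eq:gauss} gives
\begin{equation*}
M\le3^{-1/2}+O(\delta)\sqrt{N+1},\qquad N(h),\ N(g)\le1/3+O(\delta).
\end{equation*}
Condition \eqref{eq:theta-small} holds with
$\vartheta=\sup\theta/\sigma=O(\delta)$. Lemma~\ref{lem:gap} then gives
$N\ge5/3-O(\delta)$ on $\mathcal X\cap H^1(W)$. By \eqref{eq:Q-lower},
\begin{equation*}
\mathcal Q(V)/\sigma\ge2(N-4/3)-N/5-O(\delta)N\ge\bigl(1/5-O(\delta)\bigr)N,
\end{equation*}
which is positive for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Propositions~\ref{prop:large} and~\ref{prop:small}, with
Lemma~\ref{lem:reduction}, prove sufficiency in parts~(1) and~(3). If
$k>k_n(\alpha)$, continuity gives $\alpha'<\alpha$ with $k_n(\alpha')<k$.
Proposition~\ref{prop:example} supplies a solution of class $k$ with
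$u(0,x)=|x|^{\alpha'-1}x$. Since $u\in C(\R;L^2_{\mathrm{loc}})$, it is
not $C^\alpha$ near the origin. This proves necessity.

For part~(2), $k<k_n(0)$ implies $k\le k_n(\alpha)$ for some $\alpha>0$,
so part~(1) applies. For $k=k_n(0)$, use Proposition~\ref{prop:example}
with $\alpha=0$. For $k>k_n(0)$, use it with a negative $\alpha$ such
that $k_n(\alpha)<k$.
\end{proof}

\section{Open problems and future directions}
\label{sec:open}

The exact continuity threshold for $n<100$ remains open. For
$3\le n<100$, Lemma~\ref{lem:reduction} gives a sufficient condition for
it to equal $k_n(0)$. After expansion in spherical harmonics, this
condition concerns only ordinary differential operators. The constants
in Proposition~\ref{prop:large} were not optimized. In the lowest
dimensions, solutions with several angular modes, or with oscillation in
$\log(-t)$, might become singular at a smaller value of $k$.

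Our examples have $n$ components, so the thresholds are exact for each
fixed $m\ge n$. We do not know whether they increase when $2\le m<n$.

\appendix
\section{Expansion of the continuity threshold}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Let $\alpha=0$, $k=k_n(0)$ and $e=e_n(0)$. In \eqref{eq:barrier},
$z_e=1+O(n^{-2})$.

\paragraph*{Location of the profile.}
For $n/4\le\rho\le2n$, Lemma~\ref{lem:bounds} gives $Y=\rho+O(1)$ and
$kX/\kappa\le1+O(1/n)$. Hence $\dot z\ge(n-\rho)(1-z)-C$. Integrate
against $\mathrm d\rho/(2\rho)$ over $[n/4,n/2]$. Since $z$ is bounded
and increasing, this gives $1-z(n/2)\le C/n$. Consequently
$z=1+O(1/n)$ for $\rho\ge n/2$, and $k\sqrt{n-1}=z_\infty=1+O(1/n)$.
Also $e\sqrt n=1+O(1/n)$.

Now regard $H$ as a function of $(\rho,z,k)$ on the region where
$n/2\le\rho\le2n$, $z=1+O(1/n)$ and $k\sqrt n=1+O(1/n)$. There
$\theta(\rho-z)=1+O(1/n)$ and $kzY/X=k^2\rho+O(1/n)$. Differentiating
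\eqref{eq:H} gives
\begin{equation}
\begin{gathered}
\partial_zH=2-n+\frac{\rho-2z-kzY/X+\theta(\rho-z)}\kappa
 =\rho-n+1+O(1/n),\\
k\,\partial_kH=-\rho+O(1),\qquad
\partial_\rho^2H=-n\rho^{-3}\bigl(1+O(1/n)\bigr),\qquad
\partial_\rho^jH=O(n^{-j}),\quad j=3,4.
\end{gathered}
\label{eq:large-derivatives}
\end{equation}

\paragraph*{Averaging.}
Let $\mathbb E$ denote integration in $\rho$ against the chi-square law
with $n-1$ degrees of freedom. Its mean is $n-1$, its variance is
$2(n-1)$, and its third and fourth central moments are $O(n)$ and
$O(n^2)$. All integrands below are polynomially bounded in $n$ and
$\rho$, so the complement of $[n/2,2n]$ contributes exponentially small
errors.

Integration by parts gives $\mathbb E\dot z=\mathbb E[(\rho-n+1)(z-z_e)]$.
By \eqref{eq:profile} and the first line of \eqref{eq:large-derivatives},
$\mathbb E H(\rho,z_e,k)=O(n^{-2})$. The formula for $k\,\partial_kH$
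then yields
\begin{equation*}
\mathbb E H(\rho,z_e,e)+\bigl(n+O(1)\bigr)\log(e/k)=O(n^{-2}).
\end{equation*}

For the parameter $e$, at $z=z_e$ and $\rho_0=z_e+n-2$, the pair
$(0,\theta_e)$ satisfies the second relation in \eqref{eq:minimizer} and
gives equality in \eqref{eq:constraint}. As $\theta_e>0$, it is the
minimizer. Thus $H(\cdot,z_e,e)$ and its first derivative vanish at
$\rho_0=n-1+O(n^{-2})$. Taylor's formula and
\eqref{eq:large-derivatives} give
$\mathbb E H(\rho,z_e,e)=-1/n+O(n^{-2})$. Therefore
$\log(e/k)=n^{-2}+O(n^{-3})$, and
\begin{equation*}
k^{-2}=\Bigl(n-2+\frac1{n-1}\Bigr)\Bigl(1+\frac2{n^2}+O(n^{-3})\Bigr)
=n-2+\frac3n+O(n^{-2}).\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeckFlandoli}
L.~Beck and F.~Flandoli,
Random perturbations of nonlinear parabolic systems, arXiv:1108.0026.

\bibitem{DeGiorgi}
E.~De Giorgi,
Un esempio di estremali discontinue per un problema variazionale di tipo
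ellittico, \emph{Boll. Un. Mat. Ital.} (4) \textbf{1} (1968), 135--137.

\bibitem{GiaquintaStruwe}
M.~Giaquinta and M.~Struwe,
On the partial regularity of weak solutions of nonlinear parabolic
systems, \emph{Math. Z.} \textbf{179} (1982), 437--451.

\bibitem{GigaKohn}
Y.~Giga and R.~V.~Kohn,
Asymptotically self-similar blow-up of semilinear heat equations,
\emph{Comm. Pure Appl. Math.} \textbf{38} (1985), 297--319.

\bibitem{KalitaElliptic}
E.~A.~Kalita,
On sharp exponent of smoothness of solutions to the second order
elliptic systems (in Russian),
\emph{Izv. Vyssh. Uchebn. Zaved. Mat.} (1992), no.~3, 10--17.

\bibitem{Kalita}
E.~Kalita,
On the H\"older continuity of solutions of nonlinear parabolic systems,
\emph{Comment. Math. Univ. Carolin.} \textbf{35} (1994), 675--680.

\bibitem{Koshelev}
A.~Koshelev,
\emph{Regularity Problem for Quasilinear Elliptic and Parabolic Systems},
Lecture Notes in Mathematics 1614, Springer, 1995.

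\bibitem{LongZhao}
J.~Long and Z.~Zhao,
Optimal weighted $L^2$ Hessian estimates for parabolic equations under
general diffusion marginals, arXiv:2608.16119.

\bibitem{Mooney2D}
C.~Mooney,
Finite time blowup for parabolic systems in two dimensions,
\emph{Arch. Ration. Mech. Anal.} \textbf{223} (2017), 1039--1055.

\bibitem{Mooney}
C.~Mooney,
Singularities of complex-valued solutions to linear parabolic equations,
arXiv:1805.02419.

\bibitem{SJ}
J.~Star\'a and O.~John,
Some (new) counterexamples of parabolic systems,
\emph{Comment. Math. Univ. Carolin.} \textbf{36} (1995), 503--510.

\bibitem{SJM}
J.~Star\'a, O.~John and J.~Mal\'y,
Counterexample to the regularity of weak solution of the quasilinear
parabolic system,
\emph{Comment. Math. Univ. Carolin.} \textbf{27} (1986), 123--136.

\bibitem{Willems}
J.~C.~Willems,
Dissipative dynamical systems. II. Linear systems with quadratic supply
rates, \emph{Arch. Ration. Mech. Anal.} \textbf{45} (1972), 352--393.

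\end{thebibliography}
\end{document}
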